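\documentclass[preprint,amsfonts,amssymb,amsmath]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\xs}{x^{\rm s}}
\newcommand{\xu}{x^{\rm u}}
\newcommand{\xc}{x^{\rm con}}
\newcommand{\xd}{x^{\rm dis}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Exact fractal exponent and transition between two critical phases
for percolation on the non-planar Hanoi network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously, up to constant factors and for every open bond
probability $p$, the size of the largest cluster in bond percolation on the
non-planar Hanoi network (HN-NP). The lower bound on the fractal exponent
$\psi$ found in [Hasegawa and Nogawa, arXiv:1212.5545] is attained exactly for
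$p<p_*$, where $0.31945<p_*<0.31947$. The exponent jumps at $p_*$, which lies
strictly above the branch point $0.319445\ldots$ where the jump has been placed
so far. At $p_*$ itself the renormalization flow converges to an unstable fixed
point, and $\psi$ takes a third value, strictly between its two one-sided
limits. We also obtain the finite-size crossover around $p_*$ and prove the
relation $\tau=1+1/\psi$ for the cumulative cluster size distribution in both
critical phases.
\end{abstract}

\maketitle

\section{Introduction}

On a Euclidean lattice, clusters with a power-law size distribution are expected
only at the percolation threshold \cite{SA}. On nonamenable graphs \cite{BS} and
on many growing or hierarchical networks \cite{DGM,HSN1,BSZ}, critical behavior
can instead persist over an interval of the open bond probability $p$. Such a
critical phase is described by the fractal exponent \cite{NH}
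\[
\psi(p)=\lim_{N\to\infty}\frac{\ln s_{\max}(N;p)}{\ln N},
\]
where $s_{\max}$ is the mean size of the largest cluster among $N$ nodes. The
critical phase is the region where $0<\psi<1$.

Boettcher, Cook and Ziff \cite{BCZ} derived the renormalization group (RG)
equations for bond percolation on the non-planar Hanoi network (HN-NP). They
found a branch point at $p_b=0.319445\ldots$, where a stable and an unstable
fixed point appear, and a second threshold at $p_c=(3-\sqrt5)/2$. Hasegawa and
Nogawa \cite{HN} deleted the backbones of the network and showed from the
remaining skeleton that
\begin{equation}
\psi(p)\ge\log_2\lambda_0(p),\qquad
\lambda_0(p)=\tfrac12\bigl(1+\sqrt{1+8p}\,\bigr).
\label{skel}
\end{equation}
Hence every $0<p<p_c$ has diverging clusters. On the basis of simulations they
conjectured that (\ref{skel}) is an equality below $p_b$, that $\psi$ jumps at
$p_b$, and that it then increases to one at $p_c$. They also tested the relation
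$\tau=1+1/\psi$ for the cluster size distribution $n_s\propto s^{-\tau}$. A jump
of $\psi$ between two critical phases had been seen earlier for site-bond
percolation on the decorated flower \cite{HSN2}.

Singh and Boettcher \cite{SB} applied the generating function method
\cite{HSN1,BSZ} to clusters attached to the end nodes of the HN-NP. They
evaluated an exponent for $p_b<p<p_c$ from a Jacobian at the stable fixed point,
and they found that the order parameter is discontinuous at $p_c$. Below $p_b$
they relied on the bound (\ref{skel}), and they too placed the jump at $p_b$.
Nogawa \cite{Nog} developed a general RG theory for root clusters of
hierarchical graphs. Using a one-variable model equation, he showed that the
initial condition decides whether a transition occurs at a branch point or on
the unstable branch. For the HN-NP, Ref.~\cite{BCZ} already remarks that the
initial value of one of the three RG variables meets the unstable branch close
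to the branch point. Recent rigorous work on hierarchical lattices \cite{ABMT}
concerns models with a single transition.

These studies do not bound the largest cluster of the HN-NP from above, and they
do not prove to which fixed point the RG flow converges. In this paper we do
both, and so determine $\psi(p)$ for all $p$. The picture conjectured in
Ref.~\cite{HN} turns out to be correct except for the position of the jump. The
jump occurs at a point $p_*>p_b$, where the exponent has a third value:
\begin{equation}
\psi(p_*-0)\approx0.53,\qquad \psi(p_*)\approx0.75,\qquad
\psi(p_*+0)\approx0.76 .
\label{three}
\end{equation}
We also find the crossover around $p_*$, prove $\tau=1+1/\psi$ in cumulative
form, and correct the expansion of $\psi$ at $p_c$ given in Ref.~\cite{SB}. The
only numerical input to the proofs is four values of a quartic and five steps of
a quadratic map, all of which can be checked by hand.

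\section{Model}

The HN-NP with $L\ge1$ generations has $N_L=2^L+1$ nodes $0,1,\dots,2^L$.
Consecutive nodes are joined by backbones. For $0\le i\le L-2$ and
$0\le j<2^{L-i-2}$ there are two shortcuts, $\{4j2^i,(4j+3)2^i\}$ and
$\{(4j+1)2^i,(4j+4)2^i\}$. Bonds are open independently with probability
$p=1-q$. We write $K_L$ for the size of the largest cluster, so that
$s_{\max}=\Ex K_L$, and $n_s$ for the mean number of clusters of size $s$ per
node.

A \emph{block} of generation $n\ge1$ is the copy of the $n$-generation network
on an interval $[j2^n,(j+1)2^n]$. Its \emph{roots} are its two ends and its
middle node. A block of generation $n+1$ consists of two children with roots
$(a,b,c)$ and $(c,b',d)$, together with the shortcuts $bd$ and $ab'$. Its own
roots are $(a,c,d)$. Bonds outside a block touch it only at its roots.

We cut each backbone into two halves of mass $1/2$ and give each half to the
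adjacent node. Inside a block the two ends then have mass $1/2$ and all other
nodes have mass $1$, and masses add when two children are joined. Let $Z_n$ be
the total mass connected to the roots within a block of generation $n$, and put
$t_n=\Ex Z_n$.

The notation $f\asymp g$ means that $f/g$ lies between two positive constants.
Constants, also written $c$ and $C$, may depend on $p$ unless stated otherwise,
but not on the generation or the cluster size.

\section{Recursion relations and results}

\subsection{Connection probabilities and root cluster masses}

The open bonds of a block partition its roots. Let $R,S,S,U,V$ be the
probabilities of $abc$, $ab|c$, $a|bc$, $ac|b$, $a|b|c$, respectively. We call
such a probability vector a \emph{state}, and an \emph{interior} state if
$R,S,U,V>0$. We use the coordinates $x=(A,B,V)$ and the abbreviations
\begin{gather*}
A=V+S,\qquad B=V+U,\qquad D=V+2S,\qquad E=1-R=D+B-V,\\
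X=A+qS,\qquad Y=V+2qS,\qquad Q=q+pB,\\
\rho=pR,\qquad \sigma=pS=X-Y,\qquad \kappa=qR+U=Q-Y .
\end{gather*}

We also need the mean mass of each root cluster, multiplied by the indicator of
the partition. Up to reflection there are seven such quantities. The underline
marks the cluster:
\[
y_1:\underline{abc},\quad y_2:\underline{ab}|c,\quad y_3:ab|\underline{c},\quad
y_4:\underline{ac}|b,\quad y_5:ac|\underline{b},\quad
y_6:\underline{a}|b|c,\quad y_7:a|\underline{b}|c .
\]
Thus $t=y_1+2y_2+2y_3+y_4+y_5+2y_6+y_7$. Put $g=y_6+q(y_2+y_3)$.

The left child together with the shortcut $bd$ induces a partition of
$\{a,c,d\}$ with the following probabilities and mean masses:
\[
\begin{array}{l|ccccc}
\text{partition} & acd & ac|d & ad|c & cd|a & a|c|d\\ \hline
\text{probability} & \rho & \kappa & \sigma & \sigma & Y\\
\text{masses} & \;py_1\; & \;qy_1+y_4,\ py_5\; & \;py_2,\ py_3\; &
\;py_2,\ py_3\; & \;g,\ g,\ py_7
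\end{array}
\]
The right child with the shortcut $ab'$ gives an independent mirror image
($a\leftrightarrow d$). The partition of the parent is the join of these two
partitions. Therefore the state $x_n$ of generation $n$ obeys $x_{n+1}=T_px_n$,
where
\begin{equation}
T_p(A,B,V)=(XQ,\;X^2,\;Y^2),\qquad x_1=(q,q^2,q^2).
\label{T}
\end{equation}
This is the RG map of Ref.~\cite{BCZ} in new coordinates. Adding up the masses
in the same joins gives
\begin{equation}
\begin{split}
y_1'&=2\bigl[py_1+(1-X)(qy_1+y_4+py_5)\\
&\qquad+p(2-X-Q)(y_2+y_3)+\rho(2g+py_7)\bigr],\\
y_2'&=X(qy_1+y_4)+pQy_2+2\sigma g+\kappa(g+py_7),\\
y_3'&=pXy_5+pQy_3+\kappa g+p\sigma y_7,\\
y_4'&=2pXy_2+2\sigma(g+py_7),\qquad y_5'=2pXy_3+2\sigma g,\\
y_6'&=Y(g+py_7),\qquad y_7'=2Yg .
\end{split}
\label{M}
\end{equation}
We write this as $y'=M(p,x)y$ and denote the spectral radius of the nonnegative
matrix $M(p,x)$ by $\Lambda(p,x)$. For $0<p<1$ and interior $x$ the matrix is
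irreducible, because every variable enters $y_1'$, $y_1$ enters $y_2'$, and
$y_2$ enters every line.

Mass is lost only when the middle root of a child is alone and its shortcut is
closed. Hence
\begin{equation}
t'=2t-2q(y_5+y_7),\qquad 2p\,t_n\le t_{n+1}\le 2t_n .
\label{loss}
\end{equation}

\subsection{Fixed points}

Let $0<p<p_c$, which is equivalent to $0<p<q^2$. At a fixed point, $B=X^2$,
$A=X(q+pX^2)$ and $S=(X-A)/q$. So every fixed point lies on the curve
\begin{equation}
\gamma_p(X):\qquad A=X(q+pX^2),\quad B=X^2,\quad S=\frac pqX(1-X^2).
\end{equation}
Substitution in (\ref{T}) gives
\begin{equation}
T_p\gamma_p(X)-\gamma_p(X)=\bigl(0,\,0,\,-q^{-2}X(1-X)G_p(X)\bigr),
\label{res}
\end{equation}
where
\begin{equation}
G_p(X)=p^4(X^4+X^3)+(2p^2-2p^3-p^4)X^2-(2p-5p^2+3p^3+p^4)X+q(1-3p+p^2).
\end{equation}
The ends of the curve are the connected and disconnected fixed points
$\xc=(0,0,0)$ and $\xd=(1,1,1)$.

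The quartic $G_p$ is convex on $[0,1]$, with $G_p(0)>0$ and
$G_p(1)=q(1-2p)(1-3p)$. For $p\le0.39$ and $0\le X\le1$,
\begin{align*}
\partial_pG_p={}&4p^3(X^4+X^3-X^2-X)+(4p-6p^2)X^2\\
&-(2-10p+9p^2)X-(4-8p+3p^2)\\
\le{}&0+0.67+0.54-1.33<0 .
\end{align*}
Put $p_-=0.31945$, $p_+=0.31947$ and $I=[p_-,p_+]$. To the digits shown,
\begin{equation}
\begin{aligned}
G_{p_-}(0.778)&=-2.6\times10^{-6},&\quad G_{p_-}(0.780)&=1.3\times10^{-6},\\
G_{p_+}(0.786)&=-1.6\times10^{-6},& G_{p_+}(0.788)&=8.5\times10^{-6}.
\end{aligned}
\label{Gval}
\end{equation}
It follows that $\min_{[0,1]}G_p$ changes sign at a unique $p_b<p_-$. This is
the branch point. For $p_b<p<1/3$ there are two simple roots $X_s<X_u$ in
$(0,1)$, and for $1/3\le p<p_c$ only $X_s$ remains. The root $X_u$ is strictly
increasing in $p$, while $X_s$ decreases to $0$ as $p\uparrow p_c$. By
(\ref{Gval}), $X_s<0.778$ for $p\ge p_-$, and $0.778<X_u<0.788$ for $p\in I$.

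We set $\xs=\gamma_p(X_s)$ for $p_-\le p<p_c$ and $\xu=\gamma_p(X_u)$ for
$p\in I$. Both are interior states, since at these points $S>0$, $V=Y^2>0$,
$U=X^2-Y^2>0$ and $R=(1-X^2)(1-2pX/q)>0$.

\subsection{Results}

\begin{theorem}\label{th1}
There is a number $p_*$ with $p_b<0.31945<p_*<0.31947$ such that the following
holds. Define
\begin{equation}
\lambda(p)=\begin{cases}
\lambda_0(p), & 0<p<p_*,\\
\Lambda(p,\xu(p)), & p=p_*,\\
\Lambda(p,\xs(p)), & p_*<p<p_c,\\
2, & p_c\le p\le1 .
\end{cases}
\end{equation}
(a) For every integer $k\ge1$, $\Ex K_L^k\asymp\lambda(p)^{kL}$. In particular
$\psi(p)=\log_2\lambda(p)$. Moreover $\ln K_L/\ln N_L\to\psi(p)$ in probability.

\noindent(b) $\psi(p_*-0)<\psi(p_*)<\psi(p_*+0)<1$.

\noindent(c) On $(p_*,p_c)$ the exponent is analytic and strictly increasing. As
$p\uparrow p_c$,
\begin{equation}
\psi(p)=1-\frac{5(181+81\sqrt5)}{176\ln2}\,(p_c-p)^2+O\bigl((p_c-p)^3\bigr).
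\label{quad}
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
For $0<p<p_c$ there is $c>0$ such that
$\sum_{s'\ge s}n_{s'}\asymp s^{-1/\psi(p)}$ for $1\le s\le cN_L^{\psi(p)}$.
\end{theorem}

\begin{theorem}\label{th3}
Let $\mu$ be the spectral radius of the Jacobian of $T_{p_*}$ at $\xu(p_*)$.
Then $\mu>1$. Put $\nu=1/\log_2\mu$ and $\xi=|p-p_*|^{-\nu}$. Uniformly in $L$
and in $p\ne p_*$ near $p_*$,
\[
s_{\max}(N_L;p)\asymp\begin{cases}
N_L^{\psi(p_*)}, & N_L\le\xi,\\
\xi^{\psi(p_*)}(N_L/\xi)^{\psi(p)}, & N_L\ge\xi .
\end{cases}
\]
\end{theorem}

Approximate evaluation at $p_*$ gives $X_u\approx0.783$, $X_s\approx0.765$, the
values (\ref{three}), and $\nu\approx7\times10^2$. These approximations are not
used in the proofs.

\section{Largest cluster and root clusters}

We first show that no cluster is much larger than the root clusters. The
argument sorts tuples of points by their branching structure, in the spirit of
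tree-graph bounds \cite{AN}. It needs no information about the RG flow.

\begin{proposition}\label{pr1}
For $p>0$ and $k\ge1$ we have $\Ex Z_L^k\asymp\Ex K_L^k\asymp t_L^k$. Also
\begin{equation}
\Prob\bigl(K_L<2^{-j}t_L/6\bigr)\le(1-c)^{2^j}\qquad(0\le j<L).
\label{lower}
\end{equation}
The constants are uniform for $p$ bounded away from $0$.
\end{proposition}

\begin{proof}
Let $\alpha_n$ and $\beta_n$ be the mean masses of the clusters of an end root
and of the middle root. Then
$\max(\alpha_n,\beta_n)\le t_n\le2\alpha_n+\beta_n$. The skeleton recursion of
Ref.~\cite{HN} becomes the pair of inequalities
\[
\alpha_{n+1}\ge\alpha_n+p\beta_n,\qquad \beta_{n+1}\ge2\alpha_n .
\]
Since $\lambda_0^2=\lambda_0+2p$, the combination
$\alpha_n+p\beta_n/\lambda_0$ grows by at least a factor $\lambda_0$ in each
step. Also $\alpha_{n+1}\ge pt_n/2\ge pt_{n+1}/4$ and
$\beta_{n+1}\ge2\alpha_n$. Together with $\alpha_1\ge1/2$, $\beta_1\ge1$ and
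$t_1=2$, this gives
\begin{equation}
t_n\ge\tfrac p4\lambda_0^{\,n-m}t_m\quad(m\le n),\qquad
\min(\alpha_n,\beta_n)\ge\tfrac p4t_n .
\label{grow}
\end{equation}

Fix a block of generation $n$. Call a sub-block $H$ \emph{live} if some root of
$H$ is joined to a root of the whole block by an open path, possibly of length
zero, that uses no bond of $H$. This event is independent of the bonds of $H$.
Let $\omega_{m,n}$ be the mean number of live sub-blocks of generation $m$. In
each live sub-block choose one such root, using only the outside bonds. Its
cluster inside the sub-block is counted in $Z_n$. By (\ref{grow}),
\begin{equation}
\omega_{m,n}\le\frac4p\,\frac{t_n}{t_m}.
\label{live}
\end{equation}

Expand $Z_n^k$ as a sum over $k$-tuples of half-backbones, and assign each tuple
to the smallest sub-block $H$ containing it. If the tuple contributes, then $H$
is live, as one sees from the last visit of a connecting path to a root of $H$.
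If $H$ has generation $m\ge2$, the tuple meets both children, and each member is
connected within its child to a root of that child. By independence,
\[
\Ex Z_n^k\le2^k\omega_{1,n}+\sum_{m=2}^n\omega_{m,n}
\sum_{j=1}^{k-1}\binom kj\,\Ex Z_{m-1}^j\,\Ex Z_{m-1}^{k-j}.
\]
Induction on $k$, with (\ref{loss}), (\ref{grow}) and (\ref{live}), now yields
for $k\ge2$
\[
\Ex Z_n^k\le Ct_n\sum_{m\le n}t_m^{k-1}\le C't_n^k .
\]

Next take any cluster of the network, and a block of maximal generation that has
a root in it. If this block is not the whole network, its ends are roots of its
parent. The cluster then contains only the middle root and lies inside the
block. So there are at most three clusters containing a root of the network, and
at most one further cluster for each smaller block. Each of them has at most
twice as many nodes as the value of $Z$ in its block. Therefore
\[
\Ex K_L^k\le\sum_{m=1}^L2^{L-m}\,\Ex(2Z_m)^k
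\le Ct_L^k\sum_{m=1}^L\bigl(2\lambda_0^{-k}\bigr)^{L-m}.
\]
The sum is bounded once $\lambda_0^k>2$, and smaller $k$ follow from H\"older's
inequality. The lower bounds follow from $K_L\ge Z_L/3$ and Jensen's inequality.

Finally, the second moment bound gives $\Prob(Z_m\ge t_m/2)\ge c$. Apply this to
the $2^j$ independent blocks of generation $L-j$, and use
$t_{L-j}\ge2^{-j}t_L$. This proves (\ref{lower}).
\end{proof}

\section{Renormalization flow}

The aim of this section is the following statement.

\begin{proposition}\label{pr2}
There is $p_*\in(p_-,p_+)$ such that $x_n$ converges exponentially fast to $\xd$
for $0<p<p_*$, to $\xu$ for $p=p_*$, and to $\xs$ for $p_*<p<p_c$.
\end{proposition}

We use the standard comparison arguments for monotone maps \cite{HS}, together
with a contraction estimate for orbits that are not comparable with $\xu$.

\subsection{Order and stability}

Let $\mathcal C$ be the cone of differences $\delta$ with
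$\delta V,\delta B,\delta D,\delta E\ge0$. We write $x\succeq x'$ if
$x-x'\in\mathcal C$. In the coordinates $(A,B,V)$ the cone is generated by
\[
e_1=(1,0,0),\quad e_2=(0,1,0),\quad e_3=(1,2,2),\quad e_4=(1,0,1).
\]
These vectors move probability from $R$ to $S$, from $R$ to $U$, from $S$ to
$V$, and from $U$ to $V$. Thus $x\succeq x'$ means that $x$ is stochastically
less connected than $x'$. By the usual coupling, $T_p$ preserves this order, and
both $T_px$ and $x_n(p)$ decrease as $p$ increases.

Since $T_p$ is quadratic, $T_px-T_px'=J(x-x')$, where $J$ is the Jacobian at the
midpoint $(x+x')/2$. Its action is
\begin{equation}
\begin{split}
\delta V'&=2Y(q\,\delta D+p\,\delta V),\qquad
\delta B'=X\bigl((1+q)\delta D+p\,\delta V\bigr),\\
\delta D'&=2(Q-Y)\delta D+p(2Y-Q)\delta E+p(Q+2X-2Y)\delta B,\\
\delta E'&=2(Q+X-2Y)\delta D+p(4Y-Q-X)\delta E+p(Q+3X-4Y)\delta B .
\end{split}
\label{J}
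\end{equation}
At an interior state we have $X>Y>0$ and $Q>Y$. Then (\ref{J}) shows that
$Je_1$, $Je_3$, $Je_4$ lie in the interior of $\mathcal C$, and that
$Je_2=pXe_1$. So $J^2$ maps $\mathcal C\setminus\{0\}$ into the interior. By the
Perron--Frobenius theorem for cones \cite{BP}, the spectral radius $\mu$ of $J$
is a simple eigenvalue. It has a right eigenvector $v$ in the interior of
$\mathcal C$ and a left eigenvector $\ell$ that is positive on
$\mathcal C\setminus\{0\}$.

The $(V,B,D,E)$ components of $\gamma_p'(X)$ are
\begin{equation}
\frac{q^2-p+3p(1+q)X^2}{q},\quad 2X,\quad q+\frac{p(1-3pX^2)}q,\quad
2X+\frac{2p(1-3X^2)}q .
\label{gp}
\end{equation}
All four are positive for $0<X\le0.79$ and $p<p_c$. In particular, for $p\in I$
the differences $\xd-\xu$ and $\xu-\xs$ are interior to $\mathcal C$.

\begin{lemma}\label{le1}
We have $\mu<1$ at $\xs$ and $\mu>1$ at $\xu$. The point $\xd$ is linearly
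stable for $p<1/3$.
\end{lemma}

\begin{proof}
Write $\ell=(\ell_A,\ell_B,\ell_V)$. Then $\ell_A,\ell_B>0$. Since
$J(0,0,1)=-(qQ,2qX,2(1-2p)Y)$, we get
\[
\bigl[\mu+2(1-2p)Y\bigr]\ell_V=-q(Q\ell_A+2X\ell_B),
\]
so $\ell_V<0$. Differentiate (\ref{res}) at a root of $G_p$ and apply $\ell$:
\[
(\mu-1)\,\ell(\gamma_p')=-\ell_V\,q^{-2}X(1-X)G_p'(X).
\]
Hence $\mu-1$ has the sign of $G_p'$, which is negative at $X_s$ and positive at
$X_u$.

At $\xd$ the linearized map is $R'=2pR$, $S'=qR+pS+U$, $U'=2pS$. Its eigenvalues
are $2p$ and the roots of $z^2=pz+2p$. They have modulus less than one for
$p<1/3$.
\end{proof}

We also need a barrier near $\xc$. For $p<p_c$ let
$x^\varepsilon=(\varepsilon,0,0)$. Its image has
$E\ge D=2q(1+q)\varepsilon-4q^2\varepsilon^2$, and $q(1+q)>1$. So
$T_px^\varepsilon\succeq x^\varepsilon$ for small $\varepsilon$, and the
iterates of $x^\varepsilon$ increase to a fixed point other than $\xc$. Every
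state with $D>0$ dominates $x^\varepsilon$ for small $\varepsilon$.

\begin{lemma}\label{le2}
Let $p\in I$ and let $x\ne\xu$ be a state. If $x\succeq\xu$, then
$T_p^nx\to\xd$. If $x\preceq\xu$ and $D(x)>0$, then $T_p^nx\to\xs$.
\end{lemma}

\begin{proof}
In the first case $T_p^2x-\xu$ is interior to $\mathcal C$, so
$T_p^2x\succeq\xu+\varepsilon v$ for small $\varepsilon$. As $\mu>1$, the
iterates of $\xu+\varepsilon v$ increase. Their limit is a fixed point strictly
above $\xu$, which must be $\xd$.

In the second case the orbit is likewise bounded above by the decreasing
iterates of $\xu-\varepsilon v$, whose limit is $\xs$ or $\xc$. It is bounded
below by the iterates of the barrier. Both bounds must therefore tend to $\xs$.
\end{proof}

\subsection{Position of the orbit}

Give a difference $\delta$ the \emph{scaled components}
$(\delta V/5,\delta B/5,\delta D/3,\delta E/3)$. Let $\|\delta\|$ be the largest
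of their absolute values, and let $\osc\delta$ be the largest component minus
the smallest. Then
\begin{equation}
|\delta X|\le(3+p)\|\delta\|,\qquad |\delta Y|\le(3+2p)\|\delta\|,\qquad
|\delta Q|\le5p\|\delta\| .
\label{lip}
\end{equation}
Read (\ref{J}) as a $4\times4$ matrix acting on the scaled components. For
$p\in I$ its four row sums are at most
\[
1.456Y,\quad 1.328X,\quad 2.213Q+1.065X-2.425Y,\quad 2.213Q+3.278X-4.851Y .
\]
Consider states whose $(X,Y,Q)$ lies in one of the boxes
\begin{align*}
\mathcal B_1&=[0.76,0.83]\times[0.72,0.76]\times[0.82,0.91],\\
\mathcal B_2&=[0.77,0.80]\times[0.72,0.755]\times[0.865,0.89].
\end{align*}
On $\mathcal B_1$ all entries of the matrix are nonnegative and the row sums are
at most $1.25$. On $\mathcal B_2$ the row sums are at most $1.1$, and every
entry in the $D$ column is at least $0.22$.

\begin{lemma}\label{le3}
For all $p\in I$, the differences $x_6(p)-\gamma_p(0.780)$ and
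$\gamma_p(0.786)-x_6(p)$ are interior to $\mathcal C$.
\end{lemma}

\begin{proof}
Let $p_0=0.31946$, and let $z_n=(A,B,V)$ be the states in the following table.
The last three columns are evaluated at $p_0$.
\[
\begin{array}{c|ccc|ccc}
n&A&B&V&X&Y&Q\\ \hline
1&\ 0.680540\ &\ 0.463135\ &\ 0.463135\ &\ 0.828493\ &\ 0.759041\ &\ 0.828493\\
2&0.686401&0.686400&0.576143&0.761436&0.726213&0.899817\\
3&0.685153&0.579785&0.527385&0.792520&0.742120&0.865758\\
4&0.686131&0.628089&0.550742&0.778269&0.735017&0.881189\\
5&0.685802&0.605702&0.540250&0.784856&0.738358&0.874038\\
6&0.685994&0.615999&0.545172&&&
\end{array}
\]
Each coordinate of $z_1-x_1(p_0)$ and of $z_{n+1}-T_{p_0}z_n$ is smaller than
$10^{-6}$ in absolute value. These errors thus have norm below $2\times10^{-6}$.

Only two bonds depend on $p$ in $x_1$, and only two in one step of $T_p$.
Replacing $p_0$ by $p\in I$ therefore changes $V,B,D,E$ by at most
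$2\times10^{-5}$, which has norm below $7\times10^{-6}$. Hence
$d_n=\|x_n(p)-z_n\|$ satisfies
\[
d_1\le10^{-5},\qquad d_{n+1}\le1.25\,d_n+10^{-5}\quad(n\le5).
\]
Here the table and (\ref{lip}) show inductively that the midpoint of $x_n(p)$
and $z_n$ is in $\mathcal B_1$. We obtain $d_6<1.2\times10^{-4}$.

Now compare:
\[
\begin{array}{c|cccc}
&V&B&D&E\\ \hline
\gamma_{p_0}(0.780)&\ 0.539038\ &\ 0.608400\ &\ 0.825805\ &\ 0.895168\\
z_6&0.545172&0.615999&0.826816&0.897643\\
\gamma_{p_0}(0.786)&0.549010&0.617796&0.831050&0.899836
\end{array}
\]
All scaled differences between consecutive rows exceed $3\times10^{-4}$. Since
$\|\gamma_p-\gamma_{p_0}\|<10^{-5}$ at both points, the claim follows.
\end{proof}

\begin{lemma}\label{le4}
Let $p\in I$. If no $\delta_n=x_n-\xu$ is a nonzero element of
$\pm\mathcal C$, then $\|\delta_n\|\le0.003\times0.88^{\,n-6}$ for $n\ge6$.
\end{lemma}

\begin{proof}
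The largest scaled component $h_+$ of $\delta_n$ and the smallest one $h_-$
satisfy $h_-\le0\le h_+$. So $\|\delta_n\|\le\osc\delta_n$.

By (\ref{gp}), the scaled components of $\gamma_p'$ lie in $(0,0.34)$ on
$[0.778,0.788]$, and this interval contains $X_u$. Lemma~\ref{le3} gives
\[
\osc\delta_6\le0.34\bigl[(0.786-X_u)_++(X_u-0.780)_+\bigr]<0.003 .
\]
At $\xu$ we have $Y\in[0.731,0.744]$ and $Q\in[0.873,0.880]$. By (\ref{lip}),
the midpoint of $x_n$ and $\xu$ is then in $\mathcal B_2$ whenever
$\|\delta_n\|\le0.003$. In that case every scaled component of $\delta_{n+1}$
lies between
\[
0.22\,\delta_nD/3+0.88\,h_-\qquad\text{and}\qquad
0.22\,\delta_nD/3+0.88\,h_+ ,
\]
where $\delta_nD$ is the $D$ component of $\delta_n$. Thus
$\osc\delta_{n+1}\le0.88\osc\delta_n$, and induction completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{pr2}}

For $p\in I$, Lemmas~\ref{le2} and \ref{le4} show that $x_n$ converges to $\xd$,
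$\xs$ or $\xu$. The first two cases occur exactly when some $x_n-\xu$ is
interior to $\mathcal C$ or to $-\mathcal C$, respectively. They therefore
define disjoint, relatively open subsets of $I$.

By (\ref{Gval}), $X_u(p_-)<0.780$ and $X_u(p_+)>0.786$. Lemma~\ref{le3} then
puts $p_-$ in the first subset and $p_+$ in the second. Since $I$ is connected,
some $p_*\in(p_-,p_+)$ belongs to neither, and there $x_n\to\xu$.

The limit of $B_n(p)$ is nonincreasing in $p$, whereas $X_u(p)$ is strictly
increasing. For $p\in I$ with $p<p_*$ we get
$\lim B_n\ge X_u(p_*)^2>X_u(p)^2$, so the limit of $x_n$ is $\xd$. In the same
way it is $\xs$ for $p\in I$ with $p>p_*$.

For $p<p_-$ we have $x_n(p)\succeq x_n(p_-)\to\xd$. For $p_+<p<p_c$ put
$z=\xu(p_+)$. Then $x_6(p)\preceq z$ and $T_pz\preceq z$. So $T_p^nz$ decreases
to a fixed point with $B\le X_u(p_+)^2$, which is $\xs(p)$ or $\xc$. The barrier
again forces $x_n\to\xs$.

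The convergence is exponentially fast by Lemmas~\ref{le1} and \ref{le4}.\qed

\section{Fractal exponent and cluster size distribution}

\subsection{Proof of Theorem \ref{th1}(a)}

Suppose that $M(p,x)$ has a strictly positive left eigenvector $h$ with
eigenvalue $\lambda$. Let $y^{(n)}$ be the mass vector of generation $n$. Then
$h\cdot y^{(n)}\asymp t_n$, and
\begin{equation}
h\cdot y^{(n+1)}=\lambda\bigl(1+O(\|x_n-x\|)\bigr)\,h\cdot y^{(n)}.
\label{prod}
\end{equation}
If $\sum_n\|x_n-x\|<\infty$, this gives $t_n\asymp\lambda^n$. The finitely many
steps with a large error term are controlled by (\ref{loss}).

For $x=\xs$ or $\xu$, such an $h$ exists by irreducibility, with
$\lambda=\Lambda(p,x)$. For $x=\xd$ we have $X=Y=Q=1$ and
$\rho=\sigma=\kappa=0$, and (\ref{M}) is block triangular. The blocks on the
variables $\{1\}$, $\{2,4\}$, $\{3,5\}$, $\{6,7\}$ have characteristic equations
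\[
z=2p,\qquad z^2=pz+2p,\qquad z^2=pz+2p^2,\qquad z^2=z+2p .
\]
The last block has the strictly dominant root $\lambda_0$. Every variable feeds
into that block, directly or through other variables, so the left eigenvector is
again strictly positive. By Proposition~\ref{pr2}, $t_n\asymp\lambda(p)^n$ for
all $0<p<p_c$.

For $p\ge p_c$ we recover the extensive cluster found in Ref.~\cite{SB}. By
monotonicity it suffices to take $p=p_c$. For $p<p_c$ we have
$x_n(p_c)\preceq x_n(p)$, and $\xs(p)\to\xc$ as $p\uparrow p_c$. Hence
$x_n(p_c)\to\xc$. Since $q(1+q)=1$ at $p_c$, Eq.~(\ref{T}) gives
\[
X_{n+1}=X_n+p(1+q)X_nX_{n-1}^2-qY_n^2 .
\]
Using $Y_n\ge qX_n$ and $X_n\ge A_n\ge qX_{n-1}$, we get
$X_{n+1}\le X_n-q^3X_n^2+CX_n^3$. Thus $X_n=O(1/n)$ and $B_n=O(1/n^2)$.

The mass of the middle cluster is an increasing function of the bonds, and the
event that the middle root is alone is decreasing. By the Harris inequality
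\cite{Har} they are negatively correlated, so $y_5+y_7\le t_nB_n$. Now
(\ref{loss}) gives $t_{n+1}\ge2t_n(1-qB_n)$, and therefore $t_n\asymp2^n$.

Proposition~\ref{pr1} converts these estimates into the moment bounds.
Convergence in probability follows from Markov's inequality and (\ref{lower}).
\qed

\subsection{Proof of Theorem \ref{th1}(b) and (c)}

The quantity $2^{-j}t(M(p,x)^jy)$ has a probabilistic meaning. Start with a
block containing a marked point, with initial weights $y$. In each of $j$ steps,
make the current block the left or right child at random, and take an
independent partition with law $x$ as the other child. The quantity is the total
weight of the event that the marked point stays connected to a root. This event
is increasing in the added partitions. Taking $j$th roots with $y>0$, we find
\[
\Lambda(p,x)\le\Lambda(p,x')\qquad\text{if }x\succeq x' .
\]

Suppose that equality holds for some $x,x'$, with $x'$ an interior state and
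$x-x'$ interior to $\mathcal C$. Then $\Lambda(p,\cdot)$ is constant on an open
set of states. Being a simple eigenvalue, it is analytic on the interior states,
and it is continuous on all states. It would thus be constant everywhere. This
contradicts $\Lambda(p,\xd)=\lambda_0<2=\Lambda(p,\xc)$. Hence
\[
\lambda_0(p_*)<\Lambda(p_*,\xu)<\Lambda(p_*,\xs).
\]
Applying (\ref{loss}) to the positive right eigenvector shows that $\Lambda<2$
at every interior state. This proves (b).

On $(p_*,p_c)$ the function $\lambda(p)$ is analytic and nondecreasing. It is
less than $2$ and tends to $2$, so it is strictly increasing.

For the expansion put $\varepsilon=p_c-p$. In the coefficients below we may take
$q=(\sqrt5-1)/2$, for which $q+q^2=1$. The constant and linear coefficients of
$G_p$ give
\[
X=X_s=\frac{\sqrt5\,\varepsilon}{4q^5}+O(\varepsilon^2).
\]
At $\varepsilon=0$ the eigenvalue $2$ of $M(p_c,\xc)$ is simple, with
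eigenvector $(1,0,\dots,0)$. Normalize the perturbed eigenvector by $t=1$. Then
$y_2,y_3=O(\varepsilon)$, and (\ref{M}) shows that
$y_4,\dots,y_7=O(\varepsilon^2)$. Up to errors $O(\varepsilon^2)$,
\begin{equation}
2y_2=qX+qy_2+q^2y_3,\qquad 2y_3=q^2y_2+qy_3 .
\label{y23}
\end{equation}
Solving gives $y_3+qy_2=2q^2X/(4-\sqrt5)+O(\varepsilon^2)$. Also
$\lambda(y_5+y_7)=2X(y_3+qy_2+y_6)$ by (\ref{M}). Hence (\ref{loss}) yields
\[
2-\lambda=\frac{4q^3X^2}{4-\sqrt5}+O(\varepsilon^3)
=\frac{5(181+81\sqrt5)}{88}\,\varepsilon^2+O(\varepsilon^3),
\]
which is (\ref{quad}).\qed

The quadratic form of (\ref{quad}) is due to Ref.~\cite{SB}. The coefficient
reported there is $5(38+17\sqrt5)/(32\ln2)\approx17.1$, whereas ours is about
$14.8$. Their value is what the calculation above would give if the two clusters
of $ab|c$ had equal mean masses with the same sum $y_2+y_3=qX$. By (\ref{y23}),
however, $y_3/y_2\to q^2/(2-q)<1$.

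\subsection{Proof of Theorem \ref{th2}}

Write $\lambda=\lambda(p)\in(1,2)$ and choose $k$ with $\lambda^k>2$. The
classification of clusters in the proof of Proposition~\ref{pr1} gives
\[
\sum_{s'\ge s}n_{s'}\le C\sum_{m\le L}2^{-m}\Prob(2Z_m\ge s)
\le C'\sum_{m\ge1}2^{-m}\min\{1,(\lambda^m/s)^k\}\le C''s^{-1/\psi}.
\]

For the lower bound, fix $\eta>0$ with $2(1-\eta)>\lambda$. By (\ref{loss}) and
$t_n\asymp\lambda^n$, there is an integer $j$ such that any $j$ consecutive
generations include one with $y_5+y_7\ge\eta t_m$. For such an $m$, let $W$ be
the size of the middle cluster if the middle root is alone, and $0$ otherwise.
Then $\Ex W\ge\eta t_m$ and $\Ex W^2\le\Ex Z_m^2\le Ct_m^2$. The second moment
method gives $\Prob(W\ge c_1\lambda^m)\ge c_2$.

If $m<L$, the shortcut leaving the middle root is closed with probability $q$,
independently of the block. The middle cluster is then a cluster of the whole
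network. The $2^{L-m}$ blocks of generation $m$ thus supply on average at least
$qc_22^{L-m}$ distinct clusters of size at least $c_1\lambda^m$. Choose the
smallest such generation $m$ with $c_1\lambda^m\ge s$. Then $\lambda^m\asymp s$,
and $m<L$ if $s\le c\lambda^L$ with $c$ small. The lower bound follows.\qed

\subsection{Proof of Theorem \ref{th3}}

Lemma~\ref{le1} gives $\mu>1$. Put $\varepsilon=|p-p_*|$ and
$\Delta_n=\pm(x_n(p)-x_n(p_*))\in\mathcal C$, with the upper sign for $p<p_*$.
Let $\ell$ be the left eigenvector at $\xu=\xu(p_*)$, and set
$\eta_n=\ell(\Delta_n)\asymp\|\Delta_n\|$. By Lemma~\ref{le4},
\[
\eta_{n+1}=\bigl[\mu+O(0.88^n+\eta_n)\bigr]\eta_n+f_n,\qquad
0\le f_n\le C\varepsilon ,
\]
where $f_n=\pm\ell\bigl(T_px_n(p)-T_{p_*}x_n(p)\bigr)$.

Fix $n_0$ large and $\eta_*$ small, so that the bracket exceeds $(1+\mu)/2$
whenever $n\ge n_0$ and $\eta_n\le\eta_*$. For small $\varepsilon$ we have
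$\eta_{n_0}\asymp\varepsilon$. The lower bound here holds because
$\partial_pY^2=-4SY\ne0$ at a fixed state with $S>0$.

Let $m$ be the first $n\ge n_0$ with $\eta_n>\eta_*$. Until then $\eta_n$ grows
at least geometrically, so $\sum_{n<m}\eta_n\le C$. The error terms in the
bracket are therefore summable, and $\eta_n\asymp\varepsilon\mu^n$ for
$n_0\le n\le m$. Consequently
\[
2^m\asymp\xi,\qquad \sum_{n<m}\bigl(\|x_n(p)-\xu\|+\varepsilon\bigr)\le C .
\]

As $\varepsilon\to0$, all limit points of $x_m(p)$ lie in the compact set of
states $\xu\pm\Delta$ with $\Delta\in\mathcal C$ and
$\eta_*\le\ell(\Delta)\le C\eta_*$. By Lemma~\ref{le2}, $T_{p_*}$ attracts this
set to $\xd$ for the upper sign and to $\xs$ for the lower sign. Both points are
linearly stable. By compactness and continuity in $p$, a bounded number of
further steps brings $x_n(p)$ into a fixed neighborhood in which $T_p$ contracts
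uniformly to its limit $x_\infty(p)$. Hence
$\sum_{n\ge m}\|x_n(p)-x_\infty(p)\|\le C$.

Now use (\ref{prod}) with the eigenvector of $M(p_*,\xu)$ for $n<m$, where the
change of $p$ adds an error $O(\varepsilon)$ per step. For $n\ge m$ use the
eigenvector of $M(p,x_\infty(p))$, which is positive and continuous in $p$. This
gives, uniformly in $p$,
\[
t_L\asymp\lambda(p_*)^{\min(L,m)}\,\lambda(p)^{\max(L-m,0)} .
\]
Proposition~\ref{pr1} completes the proof.\qed

\section{Summary}

We have determined the order of the largest cluster for bond percolation on the
HN-NP at every $p$. The network has two critical phases. For $0<p<p_*$ the
backbones change the largest cluster only by a bounded factor, and the skeleton
exponent of Ref.~\cite{HN} is exact. This remains true for $p_b<p<p_*$, where
another stable fixed point exists but is not reached. For $p_*<p<p_c$ the
exponent is strictly larger than the skeleton value and is given by the matrix
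(\ref{M}). In both phases the cumulative cluster size distribution obeys
$\tau=1+1/\psi$.

The two phases are separated by a transition governed by an unstable fixed
point, with its own fractal exponent and a power-law crossover. Since
$\mu-1\approx10^{-3}$, the flow needs on the order of $10^3$ generations to move
appreciably away from that point. This is consistent with the smooth curves seen
in the simulations of Ref.~\cite{HN}, which had at most $20$ generations. It
remains open whether $K_L/\lambda(p)^L$ converges in distribution on the HN-NP,
and whether $n_s$ obeys the power law pointwise.

\end{document}
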